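\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\G}{\Gamma}
\newcommand{\bk}{\backslash}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}

\title[Translated rational points as Hecke neighbors]{Translated rational points on closed horocycles as Hecke neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

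\begin{document}

\begin{abstract}
Burrin, Shapira and Yu constructed closed horocycles on the modular surface, expanding as fast as one likes, along which almost every translate of the rational points has among its limiting measures the hyperbolic area, the zero measure and singular probability measures. We give a short proof of their theorem. It uses the fact that, for a prime $p$, all but one of the points $z+j/p$ are determined by the position of $pz$ on the modular surface. We also recover, in stronger forms, the three theorems from which the original proof is assembled, and we show that their rate $\log\log n$ of escape to the cusp is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a family of curves equidistributes in a space, one can sample each curve at finitely many points and ask whether the samples equidistribute as well. A basic test case is the family of long closed horocycles on the modular surface, whose equidistribution was studied by Zagier \cite{Zag81} and Sarnak \cite{Sar81}. Equally spaced samples were considered by Hejhal \cite{Hej96}, Kronecker sequences by Marklof and Str\"ombergsson \cite{MS03}, and primitive rational points by Einsiedler, Luethi and Shah \cite{ELS21}.

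One might expect a random translate of $n$ equally spaced points to equidistribute, however long the horocycles are. Burrin, Shapira and Yu \cite{BSY22} discovered that this is false. The purpose of this note is to give a short proof of their theorem.

\subsection{Context of the problem}
Let $\G=\SL_2(\Z)$, let $\cM=\G\bk\bH$, and let $\mu_\cM$ be the probability measure $\frac{3}{\pi}y^{-2}\,dx\,dy$ on $\cM$. For $Y>0$ let $\cH_Y\subset\cM$ be the image of the line $\im z=Y$. This closed horocycle carries the probability measure
$$\mu_Y(\Psi)=\int_0^1\Psi(t+iY)\,dt,$$
which is singular with respect to $\mu_\cM$. For $n\in\N$ and $z=x+iy\in\bH$, the rational and the primitive rational points of $\cH_y$, translated by $x$, define the probability measures
$$\delta_{n,z}(\Psi)=\frac1n\sum_{j\in\Z/n\Z}\Psi\left(z+\tfrac jn\right),\qquad
\delta^{\pr}_{n,z}(\Psi)=\frac1{\varphi(n)}\sum_{j\in(\Z/n\Z)^\times}\Psi\left(z+\tfrac jn\right).$$
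We first fix a sequence of heights $\{y_n\}$, then choose $x\in\R/\Z$, and always write
$$z_n=x+iy_n.$$
A \emph{limiting measure} of a sequence of measures is a subsequential limit, tested against $C_c(\cM)$.

\subsection{Statements of the results}
The following is the main theorem of \cite[\S1.2]{BSY22}, with the singular measures made explicit.

\begin{Thm}\label{thm:main}
Let $\{c_n\}_{n\in\N}$ be positive numbers. There are heights $0<y_n<c_n$ such that, for almost every $x\in\R/\Z$, each of the sequences $\{\delta_{n,z_n}\}_{n\in\N}$ and $\{\delta^{\pr}_{n,z_n}\}_{n\in\N}$ has among its limiting measures $\mu_\cM$, the zero measure, and the singular probability measures $\mu_Y$ for all $Y>0$.
\end{Thm}

In \cite{BSY22} this is deduced from three finer theorems, one for each kind of limit. Our proof does not pass through them, but the same method gives all three.

\begin{Thm}\label{thm:equi}
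Let $\cN$ be an infinite set of primes with $\sum_{p\in\cN}1/p<\infty$, and let $y_n\to0$. For almost every $x$, both $\delta_{p,z_p}$ and $\delta^{\pr}_{p,z_p}$ converge to $\mu_\cM$ as $p\to\infty$ in $\cN$.
\end{Thm}

\begin{Thm}\label{thm:log}
Fix $\G w_0\in\cM$ and let $d_\cM$ be the hyperbolic distance on $\cM$. For every bounded sequence of heights and almost every $x$,
\begin{equation}\label{eq:log}
\limsup_{n\to\infty}\frac{\min_{0\le j<n}d_\cM\left(\G w_0,\G(z_n+\frac jn)\right)}{\log\log n}\le1.
\end{equation}
The heights in Theorem \ref{thm:main} can be chosen so that equality holds for almost every $x$.
\end{Thm}

For $m\in\N$ and $Y>0$ put
$$\bP_m=\{m\ell:\ell\text{ prime},\ \ell\nmid m\},\qquad \nu_{m,Y}=\frac1m\sum_{d\mid m}\varphi\left(\tfrac md\right)\mu_{d^2Y}.$$

\begin{Thm}\label{thm:nu}
The heights in Theorem \ref{thm:main} can be chosen so that, for almost every $x$, for all $m\in\N$ and all $Y>0$, the measure $\nu_{m,Y}$ is a limiting measure of $\{\delta_{n,z_n}\}_{n\in\bP_m}$.
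\end{Thm}

The counterpart of Theorem \ref{thm:equi} in \cite[\S1.3]{BSY22} assumes $y_n\ll n^{-\alpha}$ and provides a subsequence depending on $\alpha$, which there need not consist of primes. The counterpart of Theorem \ref{thm:log} is the lower bound, and its sharpness is left open in \cite[\S7.2]{BSY22}. The counterpart of Theorem \ref{thm:nu} treats finitely many prescribed pairs $(m,Y)$ with $m^2Y>1$.

\subsection{Discussion of the proof}
For a prime $p$, the points $z+j/p$ are $p$ of the $p+1$ Hecke neighbors of $pz$. Hence, if $\G pz$ lies on $\cH_{pY}$, then all but one of them lie equally spaced on $\cH_Y$. For random $x$ and small $y$, the probability that this happens with $Y$ in a given interval is of order $1/p$. Since $\sum1/p=\infty$, suitable heights produce every $\mu_Y$ as a limiting measure. The other two limits need no further work: the set of limiting measures is closed, and $\mu_\cM$ and $0$ are the two ends of the family $\{\mu_Y\}$.

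The original proof obtains $\mu_\cM$ from a second moment estimate and norm bounds for Hecke operators \cite[\S5]{BSY22}. For the other limits it builds a sequence of congruence covers and computes their degrees, their numbers of cusps, the cusp widths, and the action of $z\mapsto z+1/n$ near the cusps \cite[\S\S6--7]{BSY22}. It also uses a quantitative Borel--Cantelli lemma and bounds for Fourier coefficients. An alternative argument of Str\"ombergsson, sketched in \cite[\S7.2]{BSY22}, avoids the covers for the escape to the cusp. Our proof of Theorem \ref{thm:main} needs none of these tools. Apart from Euler's $\sum1/p=\infty$, its one input is the classical equidistribution of arcs of closed horocycles on $\cM$, which the original proof also uses.

Several ideas come from earlier work. The inductive choice of the heights by means of equidistributing arcs is due to Burrin, Shapira and Yu. The cusp neighborhoods on their covers encode our condition that $\G nz$ be high in the cusp, and Lemma \ref{lem:sym} replaces their decomposition of the sample in \cite[\S7.3]{BSY22}. That a discrete horocycle of prime order is a Hecke orbit with one point removed is well known; see \cite{GM03,FKM15,BM23}. Hecke neighbors of points high in the cusp are used for other purposes in \cite[\S5]{ELMV12} and \cite[\S5.1]{SY23}. The simplification here comes from following the single point $\G pz$ on $\cM$ itself, and from reaching $\mu_\cM$ and $0$ through the measures $\mu_Y$.

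\subsection*{Structure of the paper}
Sections \ref{sec:pre} and \ref{sec:main} contain the complete proof of Theorem \ref{thm:main}. Section \ref{sec:ref}, which is not needed for it, proves Theorems \ref{thm:equi}--\ref{thm:nu}.

\subsection*{Notation}
Functions on $\cM$ are regarded as $\G$-invariant functions on $\bH$. The symbol $nz$ denotes the ordinary product, $p$ and $\ell$ denote primes, and $|B|$ is the Lebesgue measure of $B$. For $0<a<b\le\infty$ we let $\cC_{a,b}\subset\cM$ be the image of the open strip $a<\im z<b$. The standard fundamental domain shows that
\begin{equation}\label{eq:area}
\mu_\cM(\cC_{a,b})=\frac3\pi\left(\frac1a-\frac1b\right)\qquad\text{if }a\ge1.
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{Arcs of closed horocycles}
The next theorem is a standard consequence of the mixing of the geodesic flow; see \cite{EM93}, or \cite[Theorem 1]{Str04} for a stronger statement. For Theorem \ref{thm:main} we need only the case $m=1$, where $\G_0(1)=\G$.

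\begin{Thm}\label{thm:arc}
Let $m\in\N$ and let $\mu$ be the normalized hyperbolic area on $\G_0(m)\bk\bH$. For every bounded interval $I\subset\R$ and every $\Psi\in C_c(\G_0(m)\bk\bH)$,
$$\lim_{y\to0^+}\int_I\Psi(x+iy)\,dx=|I|\,\mu(\Psi).$$
\end{Thm}

In particular $\mu_Y\to\mu_\cM$ as $Y\to0^+$.

\subsection{Hecke operators}
A point $\G w\in\cM$ is the same thing as the lattice $\Z+\Z w$ up to multiplication by a nonzero complex number. The sublattices of index $p$ in this lattice are $\Z+\Z pw$ and $\Z p+\Z(w+j)$ for $0\le j<p$. So for any function $\Psi$ on $\cM$ the sum
$$T_p\Psi(w)=\Psi(pw)+\sum_{j=0}^{p-1}\Psi\left(\frac{w+j}{p}\right)$$
depends only on $\G w$. At $w=pz$ it reads
\begin{equation}\label{eq:hecke}
T_p\Psi(pz)=\Psi(p^2z)+p\,\delta_{p,z}(\Psi).
\end{equation}

\subsection{Choosing the heights}

\begin{Lem}\label{lem:bc}
Let $U_{k,n}\subset\cM$, for $k,n\in\N$, be open sets with $\sum_n\mu_\cM(U_{k,n})=\infty$ for each $k$, and let $c_n>0$. There are heights $0<y_n<c_n$ such that, for almost every $x$ and every $k$, we have $\G nz_n\in U_{k,n}$ for infinitely many $n$.
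\end{Lem}

\begin{proof}
Put $E_{k,n}(y)=\{x\in[0,1):\G n(x+iy)\in U_{k,n}\}$. For fixed $n$ and $\Psi\in C_c(\cM)$, Theorem \ref{thm:arc} and a change of variable give
$$\lim_{y\to0^+}\int_B\Psi(nx+iny)\,dx=|B|\,\mu_\cM(\Psi)$$
for intervals $B\subset[0,1)$. This extends to all measurable $B\subset[0,1)$, because $\Psi$ is bounded and $B$ can be approximated in measure by finite unions of intervals. Taking the supremum over $0\le\Psi\le\mathbf 1_{U_{k,n}}$, we get
\begin{equation}\label{eq:mix}
\liminf_{y\to0^+}|B\cap E_{k,n}(y)|\ge\mu_\cM(U_{k,n})\,|B|.
\end{equation}

Suppose that $y_1,\dots,y_{n-1}$ have been chosen. They determine the sets
$$B^n_{k,N}=[0,1)\setminus\bigcup_{N\le l<n}E_{k,l}(y_l),\qquad k,N\le n.$$
There are finitely many of these, so by \eqref{eq:mix} we can choose $y_n\in(0,c_n)$ such that $E_{k,n}(y_n)$ covers at least the proportion $\frac12\mu_\cM(U_{k,n})$ of $B^n_{k,N}$, for all $k,N\le n$. With this inductive choice, for fixed $k$ and $N$,
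$$|B^{n+1}_{k,N}|\le\prod_{l=\max(k,N)}^{n}\left(1-\tfrac12\mu_\cM(U_{k,l})\right)\longrightarrow0\qquad(n\to\infty).$$
Thus $\bigcup_{l\ge N}E_{k,l}(y_l)$ has full measure for all $k$ and $N$, as required.
\end{proof}

\section{Limiting measures along the primes}\label{sec:main}

\begin{Lem}\label{lem:sym}
Let $p$ be a prime, $z\in\bH$ and $Y>0$. If $\G pz\in\cH_{pY}$, then for $\Psi\in C_c^\infty(\cM)$,
$$\delta_{p,z}(\Psi)=\mu_Y(\Psi)+O_\Psi\left(\frac1p+\frac1{pY}\right).$$
\end{Lem}

\begin{proof}
By hypothesis $\G pz=\G pz'$ for some $z'$ with $\im z'=Y$. Then $T_p\Psi(pz)=T_p\Psi(pz')$, so \eqref{eq:hecke} gives
$$|\delta_{p,z}(\Psi)-\delta_{p,z'}(\Psi)|\le2\|\Psi\|_\infty/p.$$
Now $\delta_{p,z'}(\Psi)$ is a Riemann sum for $\mu_Y(\Psi)$ over arcs of hyperbolic length $1/(pY)$, and $\Psi$ is Lipschitz for the hyperbolic metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
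For each pair of rational numbers $0<a<b$, consider the sequence of open sets whose $n$-th term is $\cC_{na,nb}$ if $n$ is prime and is empty otherwise. By \eqref{eq:area}, their areas sum to at least
$$\frac3\pi\left(\frac1a-\frac1b\right)\sum_{p\ge1/a}\frac1p=\infty.$$
Apply Lemma \ref{lem:bc} to these countably many sequences, and let $x$ belong to the resulting set of full measure.

Let $Y>0$. Letting $(a,b)$ shrink to $Y$, we find primes $p_1<p_2<\cdots$ and numbers $Y_k\to Y$ with $\G p_kz_{p_k}\in\cH_{p_kY_k}$. By Lemma \ref{lem:sym}, for every $\Psi\in C_c^\infty(\cM)$,
$$\delta_{p_k,z_{p_k}}(\Psi)=\mu_{Y_k}(\Psi)+o(1)\longrightarrow\mu_Y(\Psi).$$
Since $C_c^\infty(\cM)$ is uniformly dense in $C_c(\cM)$, every $\mu_Y$ is a limiting measure of the sequence $\{\delta_{p,z_p}\}_p$.

The measures on $\cM$ of mass at most one form a metrizable space, so the set of limiting measures of this sequence is closed. It therefore also contains
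$$\mu_\cM=\lim_{Y\to0^+}\mu_Y\qquad\text{and}\qquad0=\lim_{Y\to\infty}\mu_Y.$$
The first limit is Theorem \ref{thm:arc}, and the second holds because $\cH_Y$ leaves every compact set. Finally, the primitive sample at a prime omits only $j=0$, so
\begin{equation}\label{eq:prim}
|\delta^{\pr}_{p,z}(\Psi)-\delta_{p,z}(\Psi)|\le2\|\Psi\|_\infty/p.
\end{equation}
Hence $\{\delta^{\pr}_{p,z_p}\}_p$ has the same limiting measures.
\end{proof}

\section{The three refinements}\label{sec:ref}

\subsection{A preliminary result on cusp excursions}
For $z=x+iy$ put
$$\hgt(z)=\max_{\gamma\in\G}\im\gamma z=\max_{(c,d)\in\Z^2\setminus\{0\}}\frac{y}{|cz+d|^2},\qquad h_n(z)=\frac{\hgt(nz)}{n}.$$
The maximum is attained in the standard fundamental domain. Hence $\hgt(z)\ge\sqrt3/2$, the sets $\{\hgt\le H\}\subset\cM$ are compact, and
\begin{equation}\label{eq:dist}
d_\cM(\G w_0,\G z)=\log\hgt(z)+O_{w_0}(1).
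\end{equation}

\begin{Lem}\label{lem:cover}
If $0<y\le H$, then $\{x\in\R/\Z:\hgt(x+iy)>H\}$ is covered by at most $1/(yH)$ intervals of total length at most $2/H$.
\end{Lem}

\begin{proof}
For $x$ in this set, $(cx+d)^2+c^2y^2<y/H\le1$ for some nonzero $(c,d)\in\Z^2$. Then $c\ne0$, and we may assume $c\geq1$. It follows that $c<Q:=(yH)^{-1/2}$, and that $x$ is within $c^{-1}(y/H)^{1/2}$ of one of the $c$ points of $c^{-1}\Z/\Z$. This gives at most $Q^2$ intervals, of total length at most $2Q(y/H)^{1/2}=2/H$.
\end{proof}

Since $x\mapsto nx$ preserves Lebesgue measure on $\R/\Z$, we deduce that
\begin{equation}\label{eq:tail}
|\{x\in\R/\Z:h_n(x+iy)>Y\}|\le\frac2{nY}\qquad\text{if }y\le Y.
\end{equation}

\subsection{Equidistribution along a fixed subsequence}
In this subsection only, we use the equidistribution of Hecke points \cite{COU01,CU04}: for every $w\in\bH$ and $\Psi\in C_c^\infty(\cM)$,
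\begin{equation}\label{eq:cou}
\lim_{p\to\infty}\frac{T_p\Psi(w)}{p+1}=\mu_\cM(\Psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Put $Y_p=h_p(z_p)$, so that $\G pz_p\in\cH_{pY_p}$. Apply \eqref{eq:tail} with $Y=1/k$ for each $k\in\N$. The Borel--Cantelli lemma shows that $Y_p\to0$ along $\cN$ for almost every $x$. Fix such an $x$ and $\Psi\in C_c^\infty(\cM)$.

Every subsequence of $\cN$ has a further subsequence along which either $pY_p\to\infty$, or $\G pz_p$ converges to some $\G w\in\cM$. In the first case Lemma \ref{lem:sym} gives
$$\delta_{p,z_p}(\Psi)=\mu_{Y_p}(\Psi)+o(1)\longrightarrow\mu_\cM(\Psi).$$
In the second case, note that $T_p\Psi/(p+1)$ is an average of compositions of $\Psi$ with isometries of $\bH$, so it is Lipschitz uniformly in $p$. Then \eqref{eq:hecke} and \eqref{eq:cou} give
$$\delta_{p,z_p}(\Psi)=\frac{T_p\Psi(w)}{p+1}+o(1)\longrightarrow\mu_\cM(\Psi).$$
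So $\delta_{p,z_p}\to\mu_\cM$ along $\cN$, and the primitive case follows from \eqref{eq:prim}.
\end{proof}

\begin{rmk}
The condition on $\cN$ cannot be weakened, since the proof of Theorem \ref{thm:main} works within any set of primes whose reciprocals have divergent sum.
\end{rmk}

\subsection{The rate of escape}
For every $n$, prime or not, the point $\G nz$ controls the lowest point of the sample.

\begin{Prop}\label{prop:min}
For all $n\in\N$ and $z\in\bH$,
$$h_n(z)\le\min_{0\le j<n}\hgt\left(z+\tfrac jn\right)\le\max\left\{h_n(z),\frac{4n}{\varphi(n)}\right\}.$$
\end{Prop}

\begin{proof}
Write $z=x+iy$ and $h=h_n(z)$. Choose $\gamma\in\G$, with bottom row $(q,r)$, such that $\gamma(nz)=nz'$ with $\im z'=h$. Put $v=qnz+r$, so that $h=y/|v|^2$. The identity
$$v=qn\left(z+\tfrac jn\right)+(r-qj)$$
shows that $\hgt(z+j/n)\ge h$ for every $j$. This is the lower bound.

For the upper bound, consider $\Lambda=\Z+\Z nz=v(\Z+\Z nz')$. The sublattices $L_j=\Z n+\Z(nz+j)$, $0\le j<n$, are distinct, have index $n$, and represent the points $\G(z+j/n)$. The map $cnz+d\mapsto d-cj$ identifies $\Lambda/L_j$ with $\Z/n\Z$. Call $j$ \emph{good} if $\gcd(r-qj,n)=1$, that is, if $v$ generates $\Lambda/L_j$. Since $\gcd(q,r)=1$, each prime dividing $n$ excludes at most one residue class of $j$. So at least $\varphi(n)$ values of $j$ are good.

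If $j$ is good, then $v(nz'+k)\in L_j$ for some $0\le k<n$. Comparing indices gives $L_j=v(\Z n+\Z(nz'+k))$. Therefore $\G(z+j/n)=\G(z'+k/n)$, and distinct good $j$ give distinct $k$.

Let $H=\max\{h,4n/\varphi(n)\}$. An interval of length $\lambda$ contains at most $n\lambda+1$ of the points $\operatorname{Re}z'+k/n$. By Lemma \ref{lem:cover} and the bound $nh\ge\sqrt3/2$, the number of $k$ with $\hgt(z'+k/n)>H$ is at most
$$\frac{2n}H+\frac1{hH}<\frac{4n}H\le\varphi(n).$$
Hence $\hgt(z+j/n)\le H$ for some good $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\{y_n\}$ be bounded and let $\varepsilon>0$. By \eqref{eq:tail} and the Borel--Cantelli lemma, for almost every $x$ we have $h_n(z_n)\le(\log n)^{1+\varepsilon}$ for all large $n$. Also $n/\varphi(n)=O(\log n)$. Now \eqref{eq:log} follows from Proposition \ref{prop:min} and \eqref{eq:dist} on letting $\varepsilon\to0$.

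For the equality, assume as we may that $c_n\le1$. The sets $\cC_{n\log n,\infty}$, $n\ge2$, have areas $3/(\pi n\log n)$, whose sum diverges. Add this sequence to those to which Lemma \ref{lem:bc} is applied in the proof of Theorem \ref{thm:main}. Then, for almost every $x$, we have $h_n(z_n)>\log n$ infinitely often. Proposition \ref{prop:min} and \eqref{eq:dist} give the reverse inequality in \eqref{eq:log}.
\end{proof}

\subsection{The measures $\nu_{m,Y}$}

\begin{Lem}\label{lem:nu}
Let $n=m\ell\in\bP_m$ and $z=x+iy\in\bH$. Let $q,r$ be integers with $\gcd(q,r)=\gcd(q,m)=1$, and put $Y=y/|qnz+r|^2$. Then for $\Psi\in C_c^\infty(\cM)$,
$$\delta_{n,z}(\Psi)=\nu_{m,Y}(\Psi)+O_\Psi\left(\frac1\ell+\frac1{\ell Y}\right).$$
\end{Lem}

\begin{proof}
By the Chinese remainder theorem, $\delta_{n,z}=\frac1m\sum_{j=0}^{m-1}\delta_{\ell,z+j/m}$. Put $w_j=\ell(z+j/m)$. Then
$$qnz+r=qm\,w_j+(r-q\ell j),$$
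and the two coefficients on the right have greatest common divisor $d_j=\gcd(m,r-q\ell j)$. After division by $d_j$ they form the bottom row of an element of $\G$, which sends $w_j$ to a point of imaginary part $\ell d_j^2Y$. By Lemma \ref{lem:sym}, $\delta_{\ell,z+j/m}(\Psi)$ equals $\mu_{d_j^2Y}(\Psi)$ up to the stated error. Since $\gcd(q\ell,m)=1$, the numbers $r-q\ell j$ run over all residues modulo $m$. So each $d\mid m$ occurs as $d_j$ exactly $\varphi(m/d)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
Lemma \ref{lem:bc} remains true, with the same proof, if the $k$-th sequence of open sets lies in a surface $\G_0(m_k)\bk\bH$ instead of $\cM$. Indeed, Theorem \ref{thm:arc} holds on each of these surfaces.

For $m\in\N$, rational $0<a<b$ and $n\in\bP_m$, let $V_n\subset\G_0(m)\bk\bH$ be the image of
$$\{w\in\bH:na<\im(-1/w)<nb\}.$$
For $n\notin\bP_m$ let $V_n$ be empty. When $n\in\bP_m$, the open set $V_n$ projects onto $\cC_{na,nb}$, so its normalized area is at least $\mu_\cM(\cC_{na,nb})/[\G:\G_0(m)]$. These areas have divergent sum. Add the sequences $\{V_n\}$, for all $(m,a,b)$, to those to which Lemma \ref{lem:bc} is applied.

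If $\G_0(m)nz_n\in V_n$, then $na<\im(-1/\gamma(nz_n))<nb$ for some $\gamma\in\G_0(m)$. The top row $(q,r)$ of $\gamma$ satisfies
$$\gcd(q,r)=\gcd(q,m)=1,\qquad a<\frac{y_n}{|qnz_n+r|^2}<b.$$
For almost every $x$ and every $(m,a,b)$, this happens for infinitely many $n\in\bP_m$. Given $Y>0$, let $(a,b)$ shrink to $Y$. Lemma \ref{lem:nu} and the continuity of $Y\mapsto\nu_{m,Y}$ complete the proof.
\end{proof}

\end{document}
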